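\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}}
\newcommand{\head}[1]{\medskip\par{\sc #1}}
\newcommand{\rem}[1]{\medskip\par{\it #1}}
\newcommand{\pf}{\smallskip\par\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip\par}

\begin{document}
\begin{center}
{\bf A FOURIER TRANSFORM FOR FREE CONVOLUTION\\
AND FOR SUMS OF INVARIANT RANDOM MATRICES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that three noncommutative additions become classical convolutions
once the size of a principal minor is adjoined to the spectral variable:
the sum of independent unitarily invariant Hermitian matrices, the tensor
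product of representations of $U(N)$, and free convolution.
For matrices this gives an exact formula for the mean eigenvalue
distribution of $A+UBU^{*}$, for every $N$ and arbitrary spectra.
The correlation functions of the minors satisfy closed relations at every
order. For free convolution we obtain a Fourier transform $T_{\mu}(t)$ with
values in the Volterra algebra. It is defined for all probability measures,
uniformly bounded, multiplicative and injective, and it satisfies a
L\'evy continuity theorem. Its logarithm, for compactly supported $\mu$,
is the $R$-transform evaluated at a multiple of the Volterra operator.
Every multiplicative transform from which the characteristic function can
be read off linearly maps onto $T_{\mu}(t)$. As an application, the
characteristic function of $\mu\boxplus\nu$ on an interval $[-a,a]$ depends
only on those of $\mu$ and $\nu$ on the same interval.
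\end{abstract}

\sect{1. Introduction}

The characteristic function $\widehat{\mu}(t)=\int e^{itx}\mu(dx)$ is
bounded, exists for every probability measure, and turns classical
convolution into a product. For the free convolution $\boxplus$, the usual
tool is an analog of its logarithm, the $R$-transform [V1, B-V].
That transform is a germ, defined on a domain which depends on the measure,
and the measure is recovered from it by a functional inversion.
Lenczewski [L] proposed to look for noncommutative extensions of the
Fourier transform itself. He constructed one, on a ``noncommutative
plane'', which covers the classical and boolean convolutions, and he asked
for an extension which would also contain the $R$-transform.

In this paper we construct a family of transforms which begins with the
characteristic function and ends with a transform whose logarithm is the
$R$-transform. The second coordinate of the plane turns out to be the size
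of a principal minor.

Let $A$ be an $N\times N$ Hermitian random matrix whose law is invariant
under unitary conjugation. Let $\rho_{k}^{A}$ be the mean eigenvalue
counting measure of its upper left $k\times k$ corner, with
$\rho_{0}^{A}=0$. We prove in Theorem 3.2 that, for independent $A$ and $B$,
\begin{equation}
\rho_{N}^{A+B}=\sum_{k=1}^{N}
(\rho_{k}^{A}-\rho_{k-1}^{A})*(\rho_{N+1-k}^{B}-\rho_{N-k}^{B}),
\tag{1.1}
\end{equation}
where $*$ is classical convolution. The spectra may be fixed or random, and
no moments are assumed. Equivalently,
$$
T_{A}(t)=(1-u)^{2}\sum_{k=1}^{N}\widehat{\rho_{k}^{A}}(t)\,u^{k-1}
\;\in\;\C[u]/(u^{N})
$$
satisfies $T_{A+B}=T_{A}T_{B}$. For $N=1$ this is the multiplicativity of
the characteristic function. The same mechanism gives an exact identity for
tensor products of representations of $U(N)$ (Theorem 3.3). Moreover, for
bounded matrices and every $m$, the correlation functions of order at most
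$m$ of the minors of $A+B$ are determined by those of $A$ and $B$
(Theorem 3.4).

In free probability the corner of size $k$ is replaced by the compression
$\mu_{s}$ of $\mu$ by a free projection of trace $s$. We prove in
Theorem 4.4 that, for arbitrary probability measures $\mu,\nu$ and
$0<r\le 1$,
\begin{equation}
\int_{0}^{r}s(r-s)\;\mu_{s}*\nu_{r-s}\;ds
=\int_{0}^{r}s(r-s)\;(\mu\boxplus\nu)_{s}\;ds .
\tag{1.2}
\end{equation}
The left-hand side contains only classical convolutions, and two
differentiations at $r=1$ recover $\mu\boxplus\nu$.

Behind (1.2) stands an operator-valued transform. If $V$ is the Volterra
operator $Vh(s)=\int_{0}^{s}h$ and $\mu$ has compact support, it is
\begin{equation}
T_{\mu}(t)=\exp\big(itR_{\mu}(itV)\big).
\tag{1.3}
\end{equation}
Since $V$ is quasinilpotent, the radius of convergence of $R_{\mu}$ plays
no role. We show that (1.3) can be computed from the Fourier transform of
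Lenczewski's boolean extension of $\mu$ to the plane
$\C\langle Y,P\rangle$. This yields a norm bound independent of $\mu$ and
$t$, and allows us to extend $T_{\mu}(t)$ to all probability measures
(Theorem 5.3). It also shows that free convolution is local in frequency
(Corollary 5.4). The transforms $T_{A}$ and $T_{\mu}$ are canonical, in the
sense that they are the smallest ones with these properties (Theorem 7.1).

Let us compare this with earlier work. The joint eigenvalue density of
$A+UBU^{*}$ is known as an oscillatory integral [Z], with closed forms for
$B$ of rank one [Z-K-F]. We know of no earlier formula of the type (1.1).
For a fixed spectrum the measures $\rho_{k}^{A}$ are explicit [Fa, Me], so
(1.1) makes the mean density of the sum explicit as well.
Spherical integrals have long been used as Fourier transforms of invariant
matrices. Their rank-one asymptotics give the $R$-transform [G-M], a
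supersymmetric extension appears in [M-Z], and additive finite-$N$
precursors of free cumulants are studied in [La-Z].

Several of our tools are borrowed. Spectral data are extracted from
characters and spherical integrals by operators conjugated with the
Vandermonde determinant in [Bu-G, Bu-Z]. The contour integral for such an
operator acting on a product function is taken from [Bo-C]. Summation over
the matrix size goes back, in the Gaussian case, to [H-Z]; see also [M-S].
Lemma 4.2 below is a form of Lagrange inversion. The earlier formula closest
to (1.2) is due to Hein\"avaara [He]. He proved, for compactly supported
measures, that $\mu*\nu-\mu\boxplus\nu$ is the fourth derivative of a
positive measure, using an expression bilinear in data attached to $\mu$
and $\nu$. We recover his inequality in Section 6, together with a
positivity theorem of every even order. We do not treat the monotone
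convolution, which is also mentioned in [L], nor real or quaternionic
matrices.

The paper is arranged as follows. Section 2 contains a product rule for
symmetric functions, which is applied to matrices and representations in
Section 3. Formula (1.2) is proved in Section 4. The transform of an
arbitrary measure is constructed in Section 5, and its logarithm and
positivity are studied in Section 6. Section 7 proves minimality.

\sect{2. A product rule for symmetric functions}

Fix $N\ge 1$ and nonzero complex numbers $q,t$. Put $\theta(z)=qz+t$ and
${\cal A}_{N}=\C[u]/(u^{N})$. We write
$\Delta_{k}=\prod_{i<j\le k}(x_{i}-x_{j})$, and we let $\theta_{j}$ be the
operator which replaces $x_{j}$ by $\theta(x_{j})$.

\head{Definition 2.1.}
Let $\Phi$ be a symmetric entire function on $\C^{N}$, and let
$\Phi^{(k)}(x_{1},\ldots,x_{k})=\Phi(x_{1},\ldots,x_{k},0,\ldots,0)$. Set
$$
L_{k}(\Phi)=\Big[\Delta_{k}^{-1}\sum_{j=1}^{k}
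\theta_{j}\big(\Delta_{k}\Phi^{(k)}\big)\Big]_{x=0},
$$
$$
T(\Phi)=(1-u)(1-qu)\sum_{k=1}^{N}L_{k}(\Phi)u^{k-1}\in{\cal A}_{N}.
$$

The sum over $j$ is antisymmetric, so its quotient by $\Delta_{k}$ is
entire. The value of this quotient at $0$ is a constant multiple of the
value at $0$ of $\Delta_{k}(\partial)$ applied to the sum. Thus $L_{k}$ is
linear, and continuous under locally uniform convergence.

\head{Lemma 2.2.}
{\it Let $\Phi_{g}(x)=g(x_{1})\cdots g(x_{N})$, where $g$ is entire and
$g(0)=1$. Then, expanding at $u=0$,}
\begin{equation}
T(\Phi_{g})=g\Big(\frac{t}{1-qu}\Big)\Big/g\Big(\frac{tu}{1-qu}\Big).
\tag{2.1}
\end{equation}
\pf
Choose $\varepsilon>0$ such that $g(z)\neq 0$ and $\theta(z)\neq z$ for
$|z|\le\varepsilon$. For distinct $x_{1},\ldots,x_{k}$ inside this disc, the
residue theorem gives
\begin{align*}
\frac{\sum_{j}\theta_{j}(\Delta_{k}\Phi_{g}^{(k)})}{\Delta_{k}\Phi_{g}^{(k)}}
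&=\sum_{j=1}^{k}\frac{g(\theta(x_{j}))}{g(x_{j})}
\prod_{i\neq j}\frac{\theta(x_{j})-x_{i}}{x_{j}-x_{i}}\\
&=\frac{1}{2\pi i}\oint_{|z|=\varepsilon}
\prod_{j=1}^{k}\frac{\theta(z)-x_{j}}{z-x_{j}}\,
\frac{g(\theta(z))}{g(z)}\,\frac{dz}{\theta(z)-z}.
\end{align*}
Let $x\to 0$ and substitute $u=z/\theta(z)$. Then
$$
z=\frac{tu}{1-qu},\qquad \theta(z)=\frac{t}{1-qu},\qquad
\frac{dz}{\theta(z)-z}=\frac{du}{(1-u)(1-qu)}.
$$
Hence $L_{k}(\Phi_{g})$ is the coefficient of $u^{k-1}$ in the right-hand
side of (2.1) divided by $(1-u)(1-qu)$.
\eop

\head{Theorem 2.3.} ({\sc Product rule})
{\it We have $T(1)=1$, and $T(\Phi\Psi)=T(\Phi)T(\Psi)$ for all symmetric
entire functions $\Phi,\Psi$.}
\pf
Since $\Phi_{g}\Phi_{h}=\Phi_{gh}$, Lemma 2.2 proves the assertion for
$\Phi=\Phi_{g}$ and $\Psi=\Phi_{h}$. Take
$g(z)=1+g_{1}z+\ldots+g_{d}z^{d}$, and put $g_{0}=1$. Then
$$
\Phi_{g}=\sum_{\lambda}g_{\lambda_{1}}\cdots g_{\lambda_{N}}\,m_{\lambda},
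$$
where $d\ge\lambda_{1}\ge\ldots\ge\lambda_{N}\ge 0$ and $m_{\lambda}$ is the
monomial symmetric polynomial. The coefficients are distinct monomials in
$g_{1},\ldots,g_{d}$, so they are linearly independent functions of $g$.
Therefore every $m_{\lambda}$ is a linear combination of the $\Phi_{g}$.
Both sides of the assertion are bilinear, so it holds for symmetric
polynomials. Approximation by Taylor polynomials gives the general case.
\eop

\sect{3. Invariant matrices and representations}

A Hermitian $N\times N$ random matrix $A$ is called {\it invariant} if
$UAU^{*}$ has the law of $A$ for every $U\in U(N)$. Its upper left
$k\times k$ corner is denoted by $A_{k}$.

\head{Definition 3.1.}
Let $\rho_{k}^{A}$ be the measure of mass $k$ given by
$\int h\,d\rho_{k}^{A}=\E\tr h(A_{k})$, and let $\rho_{0}^{A}=0$.
The {\it Fourier transform} of $A$ is
$$
T_{A}(t)=(1-u)^{2}\sum_{k=1}^{N}\E\tr e^{itA_{k}}\;u^{k-1}\in{\cal A}_{N},
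\qquad t\in\R .
$$

\head{Theorem 3.2.} ({\sc Convolution of minors})
{\it If $A$ and $B$ are independent invariant matrices, then
$T_{A+B}(t)=T_{A}(t)T_{B}(t)$. Consequently, for $1\le n\le N$,}
\begin{align}
\rho_{n}^{A+B}&=\sum_{k+l=n+1}
(\rho_{k}^{A}-\rho_{k-1}^{A})*(\rho_{l}^{B}-\rho_{l-1}^{B}),\tag{3.1}\\
\sum_{k+l=n+1}\rho_{k}^{A}*\rho_{l}^{B}
&=\sum_{k+l=n+1}l\,\rho_{k}^{A+B},\tag{3.2}
\end{align}
{\it where $k,l\ge 1$.}
\pf
For $t=0$ all three transforms equal $1$. Let $t\neq 0$, take $q=1$ in
Section 2, and suppose first that $A$ and $B$ are bounded. The function
$$
\Phi_{A}(x)=\E\exp\Big(i\sum_{j}x_{j}A_{jj}\Big)
$$
is symmetric and entire. Independence gives $\Phi_{A+B}=\Phi_{A}\Phi_{B}$,
and clearly $\Phi_{A}^{(k)}=\Phi_{A_{k}}$.

Conditionally on its eigenvalues $a_{1},\ldots,a_{k}$, the matrix $A_{k}$ is
uniformly distributed on its $U(k)$-orbit. Let $\Phi_{a}$ be the
corresponding conditional expectation. If the $a_{l}$ are distinct, the
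Harish-Chandra--Itzykson--Zuber formula [HC, I-Z] says that
$\Delta_{k}\Phi_{a}$ is a constant multiple of $\det(e^{ix_{j}a_{l}})$.
Expanding the determinant, we obtain
$$
\sum_{j=1}^{k}\theta_{j}(\Delta_{k}\Phi_{a})
=\Big(\sum_{l=1}^{k}e^{ita_{l}}\Big)\Delta_{k}\Phi_{a}.
$$
By continuity this holds for all $a$. Since $\Phi_{a}(0)=1$, averaging over
$a$ gives $L_{k}(\Phi_{A})=\E\tr e^{itA_{k}}$. Thus $T(\Phi_{A})=T_{A}(t)$,
and Theorem 2.3 applies.

In general, replace $A$ by $A1_{\{\|A\|\le c\}}$, do the same for $B$, and
let $c\to\infty$ using dominated convergence. Finally, divide the identity
$T_{A+B}=T_{A}T_{B}$ by $(1-u)^{2}$ and by $(1-u)^{4}$. The coefficients of
$u^{n-1}$ are the Fourier transforms of (3.1) and (3.2).
\eop

\rem{Example 1.}
Let $N=2$, and let $A$ and $B$ have fixed eigenvalues $\pm a$ and $\pm b$,
where $a,b>0$. Then $\rho_{1}^{A}$ is uniform on $[-a,a]$, and (3.1) gives
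$$
\E\tr e^{it(A+B)}=\frac{2\sin at\cos bt}{at}+\frac{2\cos at\sin bt}{bt}
-\frac{2\sin at\sin bt}{abt^{2}}.
$$
This is the Fourier transform of the familiar density $|x|/(2ab)$ on
$|a-b|\le|x|\le a+b$.

\rem{Example 2.}
For the Gaussian unitary ensemble with entries of variance $v$, we have
$\Phi_{A}=\Phi_{g}$ with $g(z)=e^{-vz^{2}/2}$. By (2.1),
\begin{equation}
T_{A}(t)=\exp\Big(-\frac{vt^{2}}{2}\,\frac{1+u}{1-u}\Big),
\tag{3.3}
\end{equation}
which is a form of the Harer--Zagier formula [H-Z].
\medskip

Now let $H$ be a nonzero finite-dimensional representation of $U(N)$.
Restrict it to $U(k)$, and choose a highest weight
$\lambda_{1}\ge\ldots\ge\lambda_{k}$ with probability proportional to the
dimension of its isotypic component. Put
$$
\rho_{k}^{H}=\E\sum_{j=1}^{k}\delta_{\lambda_{j}+k-j}.
$$
For irreducible $H$ this is the mean particle density in the $k$-th row of a
uniformly random Gelfand--Tsetlin pattern. For the trivial representation it
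is $\rho_{k}^{0}=\delta_{0}+\ldots+\delta_{k-1}$.

\head{Theorem 3.3.} ({\sc Convolution of Gelfand--Tsetlin patterns})
{\it For any two such representations $H,K$ and $1\le n\le N$,}
$$
\sum_{k+l=n+1}\rho_{k}^{H}*\rho_{l}^{K}
=\sum_{k+l=n+1}\rho_{k}^{H\otimes K}*\rho_{l}^{0}.
$$
\pf
Tensoring $H$ or $K$ with a power of the determinant translates both sides
by the same integer. We may therefore assume that the characters are
polynomials. Put
$$
\Phi_{H}(x)=\chi_{H}(1+x_{1},\ldots,1+x_{N})/\dim H,
$$
so that $\Phi_{H\otimes K}=\Phi_{H}\Phi_{K}$. Take $q\neq 0,1$ and $t=q-1$.
Then $\theta_{j}$ multiplies $1+x_{j}$ by $q$. By Weyl's formula, the
character of $U(k)$ with highest weight $\lambda$ equals
$\det((1+x_{j})^{\lambda_{l}+k-l})/\Delta_{k}$ at the point $1+x$.
The operator $\sum_{j}\theta_{j}$ multiplies this determinant by
$\sum_{l}q^{\lambda_{l}+k-l}$. Hence
$L_{k}(\Phi_{H})=\int q^{x}\rho_{k}^{H}(dx)$.

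By Theorem 2.3, $T(\Phi_{H})T(\Phi_{K})=T(\Phi_{H\otimes K})T(1)$. Divide by
$(1-u)^{2}(1-qu)^{2}$ and take the coefficient of $u^{n-1}$. This shows that
the two measures have the same generating function.
\eop

Theorem 3.2 concerns one-point functions. To pass to higher orders, let $A$
be invariant and bounded. We call
\begin{equation}
\E\prod_{j=1}^{m}\tr (A_{k_{j}})^{n_{j}},\qquad
1\le k_{1}\le\ldots\le k_{m}\le N,\quad n_{j}\ge 1,
\tag{3.4}
\end{equation}
a {\it minor moment of order $m$}; the moment of order zero is $1$. Knowing
the minor moments of order at most $m$ amounts to knowing the correlation
functions of order at most $m$ of the eigenvalues of all the corners.

\head{Theorem 3.4.} ({\sc Closure at every order})
{\it Let $A,B$ be independent, invariant and bounded. Every minor moment of
$A+B$ of order $m$ is a finite linear combination of products of a minor
moment of $A$ and a minor moment of $B$, both of order at most $m$.
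The coefficients do not depend on $A$ and $B$.}
\pf
We use standard facts on Schur functions $s_{\lambda}$ from [Ma].
Let $h_{\lambda}$ be the product of the hook lengths of $\lambda$. Then
$e^{\tr X}=\sum_{\lambda}s_{\lambda}(X)/h_{\lambda}$. If $\lambda$ has at
most $k$ rows, then
\begin{equation}
\int_{U(k)}s_{\lambda}(XUX'U^{*})\,dU
=s_{\lambda}(X)s_{\lambda}(X')/s_{\lambda}(I_{k}).
\tag{3.5}
\end{equation}
For $\lambda$ with at most $N$ rows, put
$S_{\lambda}(A)=\E s_{\lambda}(A)/(h_{\lambda}s_{\lambda}(I_{N}))$.
These two formulas give
$$
\E\exp\Big(\sum_{j}x_{j}A_{jj}\Big)=\sum_{\lambda}S_{\lambda}(A)s_{\lambda}(x).
$$
Hence $S_{\lambda}(A+B)=\sum c_{\alpha\beta}^{\lambda}S_{\alpha}(A)S_{\beta}(B)$,
where the Littlewood--Richardson coefficient $c_{\alpha\beta}^{\lambda}$
vanishes unless $\alpha,\beta\subset\lambda$.

Call the number of diagonal boxes of a partition its {\it rank}. It is
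monotone under inclusion. It therefore suffices to prove the following
claim: the minor moments of order at most $m$, and the $S_{\lambda}$ of rank
at most $m$, span the same space of functionals of the law of $A$.

Let $j\le k$, let $\lambda$ have at most $j$ rows, and let $Z$ be a bounded
function of the spectra of $A_{k},\ldots,A_{N}$. Conjugation by $U(k)$
preserves $Z$ and the law of $A$. Formula (3.5), with $X$ a coordinate
projection of rank $j$, therefore gives
\begin{equation}
\E[s_{\lambda}(A_{j})Z]=\frac{s_{\lambda}(I_{j})}{s_{\lambda}(I_{k})}\,
\E[s_{\lambda}(A_{k})Z],
\tag{3.6}
\end{equation}
and the constant is positive.

We evaluate (3.4) in $m$ steps, starting from $s_{\emptyset}=1$. In step $j$
we multiply by $\tr(A_{k_{j}})^{n_{j}}$ using the Murnaghan--Nakayama rule,
and discard the partitions with more than $k_{j}$ rows. We then pass to the
level $k_{j+1}$ by (3.6), where $k_{m+1}=N$. Step $j$ adds a border strip of
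size $n_{j}$, which raises the rank by at most one. The strips which raise
it are exactly those which insert a new arm $a'$ and a new leg $b'$, with
$a'+b'+1=n_{j}$, among the Frobenius coordinates. In a surviving term
$b'\le k_{j}-1$. In particular, (3.4) is a combination of the $S_{\lambda}$
of rank at most $m$.

Conversely, let $\lambda$ have rank $m$, with arms $a_{1}<\ldots<a_{m}$ and
legs $b_{1}<\ldots<b_{m}\le N-1$. Choose $k_{j}=b_{j}+1$ and
$n_{j}=a_{j}+b_{j}+1$. A term of rank $m$ in the expansion of (3.4) acquires
in step $j$ a leg $b_{j}'\le b_{j}$. The choice $b_{j}'=b_{j}$ for all $j$
produces $S_{\lambda}$ with a nonzero coefficient. Every other choice gives
a smaller sum of legs. Induction on the rank, and then on the sum of the
legs, proves the claim.
\eop

\sect{4. Free convolution on a strip}

Let ${\cal P}$ be the set of probability measures on $\R$, and let
${\cal P}_{c}$ be the weakly dense subset of compactly supported ones.
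We write $G_{\mu}(z)=\int(z-x)^{-1}\mu(dx)$ and
$\varphi_{\mu}(z)=(1/G_{\mu})^{-1}(z)-z$. The function $\varphi_{\mu}$ is
defined in a truncated cone
$\{\operatorname{Im}z>\beta,\ |\operatorname{Re}z|<\alpha\operatorname{Im}z\}$.
It determines $\mu$, and $\varphi_{\mu\boxplus\nu}=\varphi_{\mu}+\varphi_{\nu}$.
For $\mu\in{\cal P}_{c}$, the $R$-transform
$R_{\mu}(w)=\varphi_{\mu}(1/w)=\sum_{n\ge 1}\kappa_{n}w^{n-1}$ is analytic
near $0$, and $G_{\mu}(1/w+R_{\mu}(w))=w$.

We use two known facts.

(a) A sequence $\mu_{n}$ converges weakly to some $\mu\in{\cal P}$ if and
only if, in some common truncated cone, the $\varphi_{\mu_{n}}$ converge
locally uniformly and are $o(z)$ at infinity uniformly in $n$. The limit is
then $\varphi_{\mu}$ [B-V, Proposition 5.7]. In particular, $\boxplus$ is
weakly continuous.

(b) For $\mu\in{\cal P}$ and $p\ge 1$, the function $p\varphi_{\mu}$ is the
$\varphi$-transform of a probability measure $\mu^{\boxplus p}$ [N-S, B-B].

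\head{Definition 4.1.}
For $0<s\le 1$, the {\it compression} $\mu_{s}$ is the dilation by $s$ of
$\mu^{\boxplus 1/s}$. Thus $\varphi_{\mu_{s}}(z)=\varphi_{\mu}(z/s)$ and
$\mu_{1}=\mu$. We put
$$
f_{\mu}(t,s)=s\,\widehat{\mu_{s}}(t),\qquad f_{\mu}(t,0)=0 .
$$

By [N-S], $\mu_{s}$ is the law of a variable with law $\mu$ compressed by a
free projection of trace $s$. By (a), it depends continuously on $(\mu,s)$.
Hence $f_{\mu}(t,s)$ is continuous in $(\mu,t,s)$, and it is bounded by $s$.

Let $V$ be the Volterra operator on $[0,1]$, and let $\iota(s)=s$.
The operator $V^{m}$ is convolution with $s^{m-1}/(m-1)!$. Any power series
with positive radius of convergence can therefore be evaluated at any
multiple of $V$, and this evaluation respects sums and products.
For $\mu\in{\cal P}_{c}$ and fixed $t$ we write
\begin{equation}
e^{itR_{\mu}(w)}=\sum_{m\ge 0}e_{m}w^{m},\qquad
T_{\mu}(t)=\sum_{m\ge 0}e_{m}(itV)^{m}.
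\tag{4.1}
\end{equation}
This is (1.3). Additivity of the $R$-transform gives
$T_{\mu\boxplus\nu}(t)=T_{\mu}(t)T_{\nu}(t)$ on ${\cal P}_{c}$.

\head{Lemma 4.2.}
{\it Let $\mu\in{\cal P}_{c}$, let $t\neq 0$, and let $Q$ be a rational
function. Then, integrating over a large circle,}
$$
\frac{1}{2\pi i}\oint e^{itz}Q(G_{\mu}(z))\,dz
=\frac{1}{it}\Res_{w=0}\;e^{it/w}e^{itR_{\mu}(w)}Q'(w).
$$
\pf
Integrate by parts and substitute $z=1/w+R_{\mu}(w)$. The substitution
reverses the orientation, which cancels the sign from the integration by
parts.
\eop

\head{Proposition 4.3.}
{\it For $\mu\in{\cal P}_{c}$ we have $T_{\mu}(t)\iota=f_{\mu}(t,\cdot)$.
In particular, $\widehat{\mu}(t)=(T_{\mu}(t)\iota)(1)$.}
\pf
The case $t=0$ is clear. Otherwise apply Lemma 4.2 to $\mu_{s}$, with
$Q(w)=w$. Since $R_{\mu_{s}}(w)=R_{\mu}(sw)$, we get
$$
s\,\widehat{\mu_{s}}(t)=\sum_{m\ge 0}e_{m}(it)^{m}\frac{s^{m+1}}{(m+1)!}.
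$$
It remains to note that $V^{m}\iota(s)=s^{m+1}/(m+1)!$.
\eop

Let $M_{\mu}$ be the positive measure $s\,\mu_{s}(dx)\,ds$ on the strip
$\R\times[0,1]$.

\head{Theorem 4.4.} ({\sc Free convolution as classical convolution})
{\it For all $\mu,\nu\in{\cal P}$, the planar convolutions
$M_{\mu}*M_{\nu}$ and $M_{\mu\boxplus\nu}*M_{\delta_{0}}$ coincide on
$\R\times[0,1]$. More precisely, (1.2) holds for every $0<r\le 1$.
Consequently,}
\begin{equation}
\widehat{\mu\boxplus\nu}(t)=\frac{d^{2}}{dr^{2}}\Big|_{r=1}
\int_{0}^{r}f_{\mu}(t,s)f_{\nu}(t,r-s)\,ds ,
\tag{4.2}
\end{equation}
{\it where the derivative is taken from the left.}
\pf
Write $(g\star h)(r)=\int_{0}^{r}g(s)h(r-s)\,ds$. The Fourier transform of
(1.2) is
\begin{equation}
f_{\mu}(t,\cdot)\star f_{\nu}(t,\cdot)=f_{\mu\boxplus\nu}(t,\cdot)\star\iota .
\tag{4.3}
\end{equation}
We have $(Vg)\star h=g\star(Vh)=V(g\star h)$. For $\mu,\nu\in{\cal P}_{c}$ it
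follows that
$$
(T_{\mu}(t)\iota)\star(T_{\nu}(t)\iota)
=(T_{\mu}(t)T_{\nu}(t)\iota)\star\iota
=(T_{\mu\boxplus\nu}(t)\iota)\star\iota .
$$
This is (4.3), by Proposition 4.3. Both sides of (4.3) are weakly continuous
in $(\mu,\nu)$, by dominated convergence. Hence (4.3) holds on ${\cal P}$.
Its right-hand side is $V^{2}$ applied to the continuous function
$f_{\mu\boxplus\nu}(t,\cdot)$, which gives (4.2).
\eop

\rem{Remark 1.}
At $r=1$, formula (1.2) has the following meaning. Let $S$ have the
beta$(2,2)$ distribution. Given $S$, draw $X$ from $\mu_{S}$ and,
independently, $X'$ from $\nu_{1-S}$. Then $X+X'$ has the same law as a
sample from $(\mu\boxplus\nu)_{S}$.

\rem{Remark 2.}
Formula (1.2) is the continuous counterpart of (3.2), with
$N^{-1}\rho_{[sN]}$ replaced by $s\mu_{s}$, as asymptotic freeness [V2]
suggests. For compactly supported measures $f_{\mu}$ is smooth in $s$, and
(4.2) becomes the counterpart of (1.1):
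\begin{equation}
\widehat{\mu\boxplus\nu}(t)=\int_{0}^{1}
(\partial_{s}f_{\mu})(t,s)\,(\partial_{s}f_{\nu})(t,1-s)\,ds .
\tag{4.4}
\end{equation}

\rem{Example 1.}
For the centered semicircle law of variance $v$ we have
$T_{\mu}(t)=\exp(-vt^{2}V)$ and
$\partial_{s}f_{\mu}(t,s)=J_{0}(2t\sqrt{vs})$. In this case (4.4) is
Sonine's integral for a product of two Bessel functions.

\sect{5. The transform of an arbitrary measure}

Let $\mu\in{\cal P}$. On $L^{2}(\mu)$, let $Y$ be multiplication by $x$, and
let $P$ be the projection onto the constant function $1$. When $\mu$ has all
moments, the vector $1$ defines on $\C\langle Y,P\rangle$ the boolean
extension of $\mu$ in the sense of [L, Definition 3.1].

\head{Definition 5.1.}
The {\it Fourier transform of $\mu$ on the noncommutative plane} is
$$
{\cal F}_{\mu}(t,y)=\langle e^{i(tY+yP)}1,1\rangle,\qquad t,y\in\R .
$$

Clearly $|{\cal F}_{\mu}|\le 1$. The Dyson series for the bounded
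perturbation $yP$ reads
\begin{equation}
{\cal F}_{\mu}(t,y)=\sum_{n\ge 0}(iy)^{n}
\int_{\substack{r_{0}+\ldots+r_{n}=1\\ r_{j}\ge 0}}
\widehat{\mu}(r_{0}t)\cdots\widehat{\mu}(r_{n}t)\,dr_{1}\ldots dr_{n}.
\tag{5.1}
\end{equation}
Thus ${\cal F}_{\mu}(t,y)$ is weakly continuous in $\mu$, and it depends
only on the values of $\widehat{\mu}$ between $0$ and $t$.

For $\mu\in{\cal P}_{c}$, formula (4.1) shows that $T_{\mu}(t)$ is
convolution with the complex measure
\begin{equation}
\sigma_{\mu,t}(ds)=e_{0}\delta_{0}(ds)
+\sum_{m\ge 1}e_{m}(it)^{m}\frac{s^{m-1}}{(m-1)!}\,ds
\tag{5.2}
\end{equation}
on $[0,1]$.

\head{Proposition 5.2.}
{\it For $\mu\in{\cal P}_{c}$,}
$$
\int_{[0,1]}e^{-iys}(1-s)\,\sigma_{\mu,t}(ds)=e^{-iy}{\cal F}_{\mu}(t,y).
$$
\pf
For $t=0$ both sides equal $1$. Otherwise put $c=y/t$. The spectral measure
of $Y+cP$ in the vector $1$ has Cauchy transform $G_{\mu}/(1-cG_{\mu})$.
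Lemma 4.2, with $Q(w)=w/(1-cw)$, gives
$$
{\cal F}_{\mu}(t,y)=\sum_{m,j\ge 0}e_{m}(it)^{m}(iy)^{j}
\frac{j+1}{(m+j+1)!}.
$$
Let $h(s)=se^{iys}$. Then $(V^{m}h)(1)=\sum_{j}(iy)^{j}(j+1)/(m+j+1)!$.
Therefore
$$
{\cal F}_{\mu}(t,y)=(T_{\mu}(t)h)(1)=\int h(1-s)\,\sigma_{\mu,t}(ds),
$$
which is the assertion.
\eop

Fix $0<r<1$. The {\it Volterra algebra} ${\cal V}_{r}$ is the strong closure
of the polynomials in $V$ acting on $L^{2}[0,r]$. It is a commutative Banach
algebra. Its elements are determined by their values at $\iota$, since the
functions $V^{m}\iota$ span a dense subspace.

\head{Theorem 5.3.} ({\sc The free Fourier transform})
{\it For every $\mu\in{\cal P}$ and $t\in\R$ there is a unique
$T_{\mu}(t)\in{\cal V}_{r}$ such that $T_{\mu}(t)\iota=f_{\mu}(t,\cdot)$ on
$[0,r]$. For $\mu\in{\cal P}_{c}$ it is given by (1.3). Moreover:

(i) $\|T_{\mu}(t)\|\le 1/(1-r)$;

(ii) $T_{\mu\boxplus\nu}(t)=T_{\mu}(t)T_{\nu}(t)$;

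(iii) $T_{\mu}(t)$ depends only on the values of $\widehat{\mu}$ between $0$
and $t$;

(iv) the function $t\mapsto T_{\mu}(t)$ determines $\mu$;

(v) if $\mu_{n}\to\mu$ weakly, then $T_{\mu_{n}}(t)\to T_{\mu}(t)$ strongly;

(vi) if, for every $t$, the operators $T_{\mu_{n}}(t)$ converge weakly to an
operator $T(t)$, and $\langle T(t)\iota,1\rangle$ is continuous at $t=0$,
then $\mu_{n}$ converges weakly to some $\mu\in{\cal P}$, and $T=T_{\mu}$.}
\pf
The function $\psi(x)=1/(1-r+|x|)$ is even, convex on $[0,\infty)$, and
tends to zero at infinity. By P\'olya's criterion [Fe], we have
$\psi(x)=\int e^{i\xi x}\gamma(d\xi)$ for a positive measure $\gamma$ of
mass $1/(1-r)$. Note that $\psi(s-r)=1/(1-s)$ for $0\le s\le r$.

For $\mu\in{\cal P}$, let $W_{\mu}(t)$ be the Fourier multiplier on
$L^{2}(\R)$ with symbol $e^{-iy}{\cal F}_{\mu}(t,y)$. Here we transform
functions of $s$ with the kernel $e^{-iys}$. This operator is a contraction.
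Let $E_{\xi}$ be multiplication by $e^{i\xi s}$, and let
$J:L^{2}[0,r]\to L^{2}(\R)$ be the inclusion. Define
\begin{equation}
T_{\mu}(t)=J^{*}\Big(\int e^{-i\xi r}E_{\xi}W_{\mu}(t)E_{-\xi}\,
\gamma(d\xi)\Big)J ,
\tag{5.3}
\end{equation}
the integral being taken in the strong sense.

If $\mu\in{\cal P}_{c}$, Proposition 5.2 says that $W_{\mu}(t)$ is
convolution with $(1-s)\sigma_{\mu,t}(ds)$. The integral in (5.3) is then
convolution with $\psi(s-r)(1-s)\sigma_{\mu,t}(ds)$. This measure equals
$\sigma_{\mu,t}$ on $[0,r]$, so (5.3) agrees with (4.1).

Assertion (i) is immediate from (5.3), and (iii) follows from (5.1).
If $\mu_{n}\to\mu$ weakly, the symbols converge pointwise and boundedly.
Hence $W_{\mu_{n}}(t)\to W_{\mu}(t)$ strongly, and dominated convergence in
(5.3) gives (v).

Now approximate $\mu$ and $\nu$ by compactly supported measures. By (v),
$T_{\mu}(t)\in{\cal V}_{r}$. By (v) and Proposition 4.3,
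$T_{\mu}(t)\iota=f_{\mu}(t,\cdot)$. Multiplication is strongly continuous on
bounded sets, so (ii) follows as well.

The function $T_{\mu}$ determines the continuous function $f_{\mu}$ on
$\R\times[0,r]$. It therefore determines $\mu_{r}$, and hence
$\varphi_{\mu}(z)=\varphi_{\mu_{r}}(rz)$. This proves (iv).

For (vi), observe that $\langle T_{\mu_{n}}(t)\iota,1\rangle$ is the Fourier
transform of the measure $\int_{0}^{r}s(\mu_{n})_{s}\,ds$. By the classical
continuity theorem these measures form a tight family. Thus there is a
nonnegative function $h$, tending to infinity at infinity, whose integrals
against them are bounded. We can then choose $s_{n}\in[r/2,r]$ such that the
integrals of $h$ against $\eta_{n}=(\mu_{n})_{s_{n}}$ are bounded.
So $(\eta_{n})$ is tight.

Every subsequence has a further subsequence along which both $s_{n}$ and
$\eta_{n}$ converge. Since $\varphi_{\mu_{n}}(z)=\varphi_{\eta_{n}}(s_{n}z)$,
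fact (a) shows that $\mu_{n}$ converges along it to some $\mu\in{\cal P}$.
By (v), $T_{\mu}=T$. By (iv), $\mu$ does not depend on the subsequence.
\eop

\head{Corollary 5.4.} ({\sc Locality in frequency})
{\it Let $\mu,\mu',\nu,\nu'\in{\cal P}$ and $a>0$. If
$\widehat{\mu}=\widehat{\mu'}$ and $\widehat{\nu}=\widehat{\nu'}$ on
$[-a,a]$, then $\mu\boxplus\nu$ and $\mu'\boxplus\nu'$ have the same
characteristic function on $[-a,a]$.}
\pf
Let $|t|\le a$. By (ii) and (iii), applied for every $r<1$, we have
$f_{\mu\boxplus\nu}(t,s)=f_{\mu'\boxplus\nu'}(t,s)$ for all $s<1$.
Let $s\to 1$.
\eop

\rem{Example 1.}
The function $(1-|t|)_{+}$ and the $2$-periodic extension of its restriction
to $[-1,1]$ are the characteristic functions of an absolutely continuous law
and of a lattice law [Fe]. The free convolutions of these two laws with any
$\nu$ have equal characteristic functions on $[-1,1]$.

\sect{6. The logarithm and positivity}

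In this section all measures are compactly supported, and $T_{\mu}(t)$ acts
on $C[0,1]$. Put $\ell(T)=(T\iota)(1)$ and
$\log T_{\mu}(t)=itR_{\mu}(itV)$. Then
$$
\ell(T_{\mu}(t))=\widehat{\mu}(t),\qquad
\ell(\log T_{\mu}(t))=\sum_{n\ge 1}\kappa_{n}\frac{(it)^{n}}{n!}.
$$
Suppose that $\mu$ is freely infinitely divisible. The Bercovici--Pata
bijection [B-P] associates with $\mu$ the classically infinitely divisible
law whose cumulants are the $\kappa_{n}$. The second expression is the
logarithm of the Fourier transform of that law. Thus the bijection amounts
to interchanging $\ell$ and the logarithm.

Next we identify the kernel (5.2). By the Nevanlinna representation,
$$
\frac{1}{G_{\mu_{s}}(z)}=z-\kappa_{1}-s\int\frac{\tau_{s}^{\mu}(dx)}{z-x},
$$
where $\tau_{s}^{\mu}$ is a positive measure of mass $\kappa_{2}$. It is
supported in the convex hull of the support of $\mu$.

\head{Proposition 6.1.}
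{\it For $\mu\in{\cal P}_{c}$,}
$$
\sigma_{\mu,t}(ds)=e^{it\kappa_{1}}\delta_{0}(ds)
-t^{2}\,\widehat{\tau_{s}^{\mu}}(t)\,ds .
$$
\pf
We have $e_{0}=e^{it\kappa_{1}}$, and the case $t=0$ is clear. Otherwise
apply Lemma 4.2 to $\mu_{s}$, with $Q(w)=-1/w$. The polynomial
$z-\kappa_{1}$ does not contribute to the contour integral, so
$$
s\,\widehat{\tau_{s}^{\mu}}(t)
=\frac{1}{it}\sum_{m\ge 1}e_{m}s^{m}\frac{(it)^{m-1}}{(m-1)!}.
$$
Now compare with (5.2).
\eop

\head{Corollary 6.2.} ({\sc Complete monotonicity})
{\it Let $\mu^{1},\ldots,\mu^{n}\in{\cal P}_{c}$ be centered, with variances
$v_{1},\ldots,v_{n}$. For $I\subset\{1,\ldots,n\}$, let $\mu^{I}$ be the free
convolution of the $\mu^{j}$ with $j\in I$, where
$\mu^{\emptyset}=\delta_{0}$. There is a positive measure $\omega$, of mass
$v_{1}\cdots v_{n}/(n+1)!$, such that}
$$
\sum_{I}(-1)^{n-|I|}\int g\,d\mu^{I}=\int g^{(2n)}\,d\omega,
\qquad g\in C^{2n}(\R).
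$$
\pf
The Fourier transform of the alternating sum is
$\ell(\prod_{j}(T_{\mu^{j}}(t)-1))$. By Proposition 6.1 it equals
$(-t^{2})^{n}\widehat{\omega}(t)$, where
$$
\omega=\int_{[0,1]^{n}}(1-s_{1}-\ldots-s_{n})_{+}\;
\tau_{s_{1}}^{\mu^{1}}*\cdots*\tau_{s_{n}}^{\mu^{n}}\;ds_{1}\ldots ds_{n}.
$$
This is a compactly supported positive measure with the stated mass.
\eop

\rem{Remark.}
For centered $\mu$ and $\nu$, Proposition 6.1 also gives
$$
\widehat{\mu}(t)\widehat{\nu}(t)-\widehat{\mu\boxplus\nu}(t)
=t^{4}\int_{0}^{1}\!\!\int_{0}^{1}\big[(1-s)(1-s')-(1-s-s')_{+}\big]\,
\widehat{\tau_{s}^{\mu}}(t)\,\widehat{\tau_{s'}^{\nu}}(t)\,ds\,ds'.
$$
The bracket is nonnegative. This recovers Hein\"avaara's theorem [He] that
$\int g\,d(\mu\boxplus\nu)\le\int g\,d(\mu*\nu)$ whenever $g^{(4)}\ge 0$.

\sect{7. Minimality}

For classical convolution, the number $\widehat{\mu}(t)$ is itself
multiplicative. We finally determine the smallest algebra needed in the
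noncommutative cases.

\head{Theorem 7.1.} ({\sc Minimality})
{\it Fix $t\neq 0$. Let ${\cal C}$ be a complex algebra with a linear
functional $\phi$.

(i) Let $\Pi:{\cal P}\to{\cal C}$ satisfy
$\Pi(\mu\boxplus\nu)=\Pi(\mu)\Pi(\nu)$ and $\phi(\Pi(\mu))=\widehat{\mu}(t)$.
Then $\Pi(\mu)\mapsto T_{\mu}(t)$ extends to an algebra homomorphism from
the linear span of $\Pi({\cal P})$ onto the linear span of the operators
$T_{\mu}(t)$. In particular, ${\cal C}$ is infinite-dimensional.

(ii) Let $\Pi$ map the laws of invariant $N\times N$ matrices into
${\cal C}$. Suppose that $\Pi(A+B)=\Pi(A)\Pi(B)$ for independent $A,B$, and
that $\phi(\Pi(A))=\E\tr e^{itA}$. Then $\Pi(A)\mapsto T_{A}(t)$ extends to
an algebra homomorphism from the linear span of the range of $\Pi$ onto
${\cal A}_{N}$. In particular, $\dim{\cal C}\ge N$.}
\pf
In both cases the linear extension is multiplicative as soon as it is well
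defined.

(i) Suppose that $\sum_{j}c_{j}\Pi(\mu^{j})=0$. Multiplying by $\Pi(\nu)$
and applying $\phi$, we get
$\sum_{j}c_{j}\widehat{\mu^{j}\boxplus\nu}(t)=0$ for every $\nu$.
Let $\nu$ be the centered semicircle law of variance $v$. By
Theorem 5.3(ii) and continuity at $s=1$,
$$
f_{\mu\boxplus\nu}(t,\cdot)=\exp(-vt^{2}V)f_{\mu}(t,\cdot)
\quad\text{on }[0,1].
$$
So $h=\sum_{j}c_{j}f_{\mu^{j}}(t,\cdot)$ satisfies
$(\exp(-vt^{2}V)h)(1)=0$ for all $v\ge 0$. Hence $(V^{m}h)(1)=0$ for all
$m$, which means that $h$ is orthogonal to all polynomials. Thus $h=0$, and
$\sum_{j}c_{j}T_{\mu^{j}}(t)=0$.

The powers of $V$ applied to $\iota$ are distinct monomials. By
Vandermonde's determinant, the operators $\exp(-vt^{2}V)$, $v\ge 0$, are
therefore linearly independent. This gives the last assertion of (i).

(ii) Put $w=u/(1-u)$. By (3.3), the Gaussian transforms are nonzero multiples
of $\exp(-vt^{2}w)$. As $v$ varies they span ${\cal A}_{N}$, because
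$1,w,\ldots,w^{N-1}$ is a basis of ${\cal A}_{N}$.

Suppose that $\sum_{j}c_{j}\Pi(A^{j})=0$, and put
$a=\sum_{j}c_{j}T_{A^{j}}(t)$. As in (i), Theorem 3.2 shows that the
coefficient of $u^{N-1}$ in $(1-u)^{-2}a\,T_{B}(t)$ vanishes for every
invariant $B$. Hence the coefficient of $u^{N-1}$ in $ab$ vanishes for every
$b\in{\cal A}_{N}$. This forces $a=0$.
\eop

\sect{REFERENCES}
\noindent
[B-B] {\sc S.~T.~Belinschi, H.~Bercovici}, ``Atoms and regularity for
measures in a partially defined free convolution semigroup'',
{\it Math. Z.} {\bf 248} (2004), 665--674.\\[3pt]
{}[B-P] {\sc H.~Bercovici, V.~Pata}, ``Stable laws and domains of attraction
in free probability theory'', {\it Ann. of Math.} {\bf 149} (1999),
1023--1060.\\[3pt]
{}[B-V] {\sc H.~Bercovici, D.~Voiculescu}, ``Free convolution of measures
with unbounded support'', {\it Indiana Univ. Math. J.} {\bf 42} (1993),
733--773.\\[3pt]
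{}[Bo-C] {\sc A.~Borodin, I.~Corwin}, ``Macdonald processes'',
{\it Probab. Theory Related Fields} {\bf 158} (2014), 225--400.\\[3pt]
{}[Bu-G] {\sc A.~Bufetov, V.~Gorin}, ``Representations of classical Lie
groups and quantized free convolution'', {\it Geom. Funct. Anal.} {\bf 25}
(2015), 763--814.\\[3pt]
{}[Bu-Z] {\sc A.~Bufetov, P.~Zografos}, ``Asymptotics of Harish-Chandra
transform and infinitesimal freeness'', arXiv:2412.09290.\\[3pt]
{}[Fa] {\sc J.~Faraut}, ``Rayleigh theorem, projection of orbital measures
and spline functions'', {\it Adv. Pure Appl. Math.} {\bf 6} (2015),
261--283.\\[3pt]
{}[Fe] {\sc W.~Feller}, {\it An Introduction to Probability Theory and Its
Applications, Vol.~II}, 2nd ed., Wiley, New York, 1971, Chapter XV.\\[3pt]
{}[G-M] {\sc A.~Guionnet, M.~Ma\"{\i}da}, ``A Fourier view on the
$R$-transform and related asymptotics of spherical integrals'',
{\it J. Funct. Anal.} {\bf 222} (2005), 435--490.\\[3pt]
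{}[H-Z] {\sc J.~Harer, D.~Zagier}, ``The Euler characteristic of the moduli
space of curves'', {\it Invent. Math.} {\bf 85} (1986), 457--485.\\[3pt]
{}[HC] {\sc Harish-Chandra}, ``Differential operators on a semisimple Lie
algebra'', {\it Amer. J. Math.} {\bf 79} (1957), 87--120.\\[3pt]
{}[He] {\sc O.~Hein\"avaara}, ``Convolution comparison measures'',
arXiv:2602.10373.\\[3pt]
{}[I-Z] {\sc C.~Itzykson, J.-B.~Zuber}, ``The planar approximation. II'',
{\it J. Math. Phys.} {\bf 21} (1980), 411--421.\\[3pt]
{}[La-Z] {\sc S.~Lacroix, J.-B.~Zuber}, ``Finite $N$ precursors of the free
cumulants'', arXiv:2508.21483.\\[3pt]
{}[L] {\sc R.~Lenczewski}, ``Noncommutative extensions of the Fourier
transform and its logarithm'', {\it Studia Math.} {\bf 152} (2002),
69--101.\\[3pt]
{}[Ma] {\sc I.~G.~Macdonald}, {\it Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995, Chapters I and
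VII.\\[3pt]
{}[M-Z] {\sc S.~Mandt, M.~R.~Zirnbauer}, ``Zooming in on local level
statistics by supersymmetric extension of free probability'',
arXiv:0908.1877.\\[3pt]
{}[Me] {\sc A.~P.~Metcalfe}, ``Universality properties of Gelfand--Tsetlin
patterns'', {\it Probab. Theory Related Fields} {\bf 155} (2013),
303--346.\\[3pt]
{}[M-S] {\sc A.~Morozov, Sh.~Shakirov}, ``From Brezin--Hikami to
Harer--Zagier formulas for Gaussian correlators'', arXiv:1007.4100.\\[3pt]
{}[N-S] {\sc A.~Nica, R.~Speicher}, ``On the multiplication of free
$N$-tuples of noncommutative random variables'', {\it Amer. J. Math.}
{\bf 118} (1996), 799--837.\\[3pt]
{}[V1] {\sc D.~Voiculescu}, ``Addition of certain non-commuting random
variables'', {\it J. Funct. Anal.} {\bf 66} (1986), 323--346.\\[3pt]
{}[V2] {\sc D.~Voiculescu}, ``Limit laws for random matrices and free
products'', {\it Invent. Math.} {\bf 104} (1991), 201--220.\\[3pt]
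{}[Z-K-F] {\sc J.~Zhang, M.~Kieburg, P.~J.~Forrester}, ``Harmonic analysis
for rank-1 randomised Horn problems'', arXiv:1911.11316.\\[3pt]
{}[Z] {\sc J.-B.~Zuber}, ``Horn's problem and Harish-Chandra's integrals.
Probability density functions'', {\it Ann. Inst. Henri Poincar\'e D}
{\bf 5} (2018), 309--338.
\end{document}
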